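\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\begin{document}

\title{Power-Law $f(R)$ Gravity with a Canonical Scalar Field:\\
Closed-Form Two-Field Inflation and Lower Bounds on the
Tensor-to-Scalar Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher curvature terms can rescue scalar potentials that the cosmic
microwave background excludes, but they also introduce a second
scalar degree of freedom. In this work we study a canonical scalar
field in $f(R)=R+\lambda R^n$ gravity, with $1<n\leq 2$, keeping
both degrees of freedom. We first show from the exact field
equations that for $n>(1+\sqrt3)/2$ slow-roll inflation cannot come
to an end while $R^n$ dominates, contrary to what the existing
single-field treatment assumes. We then show that near $n=2$, where
the second field is light, the two-field slow-roll problem can be
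linearized for an arbitrary potential. The $e$-foldings number on
the whole field space, the spectral index and the tensor-to-scalar
ratio follow from one linear ordinary differential equation. We
solve it for the quadratic potential with any mass, and for all
monomials $\varphi^\mu$ with $\mu<4$ when $R^n$ dominates. For every
$n$ and $\lambda$, every $\mu\leq2$, and solutions that start with
the scalaron at its minimum, we prove a lower bound on $r$ at
leading order in slow roll. For the quadratic potential the bound is
sharp and equals the Starobinsky value $12/N^2$. The same potential
agrees with current data, giving for example $n_s\simeq0.971$ and
$r\simeq0.014$ for $n=1.94$ and $N=50$.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Starobinsky1980,Guth,Linde} accounts for the
flatness of the Universe and for the origin of its structure, and
the data now discriminate between its simplest realizations. The
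combination of Planck, ACT, SPT and BICEP/Keck places the closest
convex monomial potential at $4.8\sigma$. When the DESI baryon
acoustic oscillation data are added, both that class and the $R^2$
model lie at $3.9\sigma$, although the accompanying shift of the
spectral index reflects an unexplained difference between the data
sets \cite{Balkenhol}. An effective inflationary Lagrangian may well
contain scalar fields and higher curvature terms together, so it is
natural to ask what such a combination predicts.

Oikonomou \cite{Oikonomou} proposed combining a canonical scalar
with a dominant $R^n$ term, $3/2<n<2$. That work reduces the theory
to one field with the modified Friedmann equation
$H^{2n}\propto V$, and finds a power-law potential to be viable.
However, metric $f(R)$ gravity propagates a scalar of its own, the
scalaron \cite{DeFelice}, which becomes light as $n$ approaches $2$.
The resulting two-field system has a curved field space, and its
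potential is neither a product nor a sum, so the usual solvable
classes \cite{GBW,VW} do not contain it. Two-field studies have
concentrated on $n=2$ with a quadratic potential
\cite{KLS,GMS,vdB,Mori}, and even there the derivatives of the
$e$-foldings number were obtained numerically in Ref.~\cite{Mori}.
For $n\neq2$, analytic results are available in vacuum
\cite{Motohashi,OO} and in the Palatini formulation \cite{DRT}, both
of which have a single field.

In this paper we shall treat the full two-field theory, with three
main results. The first is an exact lower bound on the duration of
inflation, Eq.~(\ref{duration}), which shows that the scalar field
does not end inflation in the regime of Ref.~\cite{Oikonomou}. The
second is a closed-form solution for an arbitrary potential,
Eqs.~(\ref{linear})--(\ref{observables}), in the regime where the
single-field reduction fails. The third is a pair of lower bounds on
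the tensor-to-scalar ratio, Eqs.~(\ref{boundmu}) and
(\ref{boundtwo}), which hold for all $1<n\leq2$ and all couplings.
The first result involves no approximation. The other two hold at
leading order in slow roll.

\section{Two-Field Inflation with a Canonical Scalar and $R^n$ Gravity}

In reduced Planck units the action is
\begin{equation}\label{action}
\mathcal{S}=\int d^4x\sqrt{-g}\left(\frac{f(R)}{2}
-\frac12(\partial\varphi)^2-V(\varphi)\right),\qquad
f(R)=R+\lambda R^n ,
\end{equation}
with $\lambda>0$, $1<n\leq2$ and $V\geq0$. We shall use the notation
\begin{equation}
q=2-n,\qquad F=\frac{df}{dR}=1+n\lambda R^{n-1},\qquad
G=\frac{2f-RF}{4}=\frac{R+q\lambda R^n}{4},
\end{equation}
and a prime will denote $d/d\varphi$. In a flat
Friedmann-Robertson-Walker spacetime with scale factor $a$ the field
equations are
\begin{equation}\label{field}
3FH^2=\frac{RF-f}{2}-3H\dot F+\rho,\qquad
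-2F\dot H=\dot\varphi^2+\ddot F-H\dot F,\qquad
\ddot\varphi+3H\dot\varphi+V'=0,
\end{equation}
where $\rho=\dot\varphi^2/2+V$. During slow roll with $R^n$ dominant
one has $H\dot F\simeq2(n-1)F\dot H$. This term, which is dropped
from the second equation in Ref.~\cite{Oikonomou}, is therefore of
the same order as the left-hand side.

Let us first determine when inflation can end. With
$\epsilon_1=-\dot H/H^2$ we have $R=6H^2(2-\epsilon_1)$, and the
first of Eqs.~(\ref{field}) becomes
\begin{equation}\label{Fexact}
-\frac{dF}{d\ln a}=F-\frac{n-1}{n}(2-\epsilon_1)(F-1)
-\frac{\rho}{3H^2}.
\end{equation}
Differentiating $R=6H^2(2-\epsilon_1)$ and using
$d\ln R=dF/[(n-1)(F-1)]$, we obtain
\begin{equation}\label{epsexact}
\frac{d\epsilon_1}{d\ln a}=(2-\epsilon_1)\left[\frac{2n-1}{n}
\bigl(\bar\epsilon(F)-\epsilon_1\bigr)
-\frac{\rho}{3(n-1)(F-1)H^2}\right],\qquad
\bar\epsilon(F)=\frac{q+n/(F-1)}{(n-1)(2n-1)}.
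\end{equation}
The function $\bar\epsilon$ is decreasing. For $n>(1+\sqrt3)/2$ it
equals unity at $F_1=1+n/(2n^2-2n-1)$.

Suppose that at some instant $H>0$, $a=a_0$, $F=F_0>F_1$ and
$\epsilon_1\leq\bar\epsilon(F_0)$, and choose $F_*\in[F_1,F_0]$. As
long as $F\geq F_*$, the right-hand side of Eq.~(\ref{epsexact}) is
negative whenever $\bar\epsilon(F_*)<\epsilon_1<2$, because
$\rho\geq0$. Hence $\epsilon_1\leq\bar\epsilon(F_*)$ until $F$ first
falls to $F_*$. In particular, inflation continues until $F$ reaches
$F_1$. Moreover, at the first passage through each value of $F$,
Eq.~(\ref{Fexact}) gives
\[
-\frac{dF}{d\ln a}\leq\frac{2\,[\,qF+2(n-1)\,]}{2n-1}.
\]
Intervals in which $F$ lies above its previous minimum only add
expansion, so integration yields
\begin{equation}\label{duration}
\ln\frac{a_{\rm end}}{a_0}\;\geq\;\frac{2n-1}{2q}\,
\ln\frac{qF_0+2(n-1)}{qF_1+2(n-1)} .
\end{equation}
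This holds for every non-negative potential, however fast the scalar
rolls or oscillates. If the scalar leaves slow roll while $F\gg1$,
the scalaron takes over, and both fields have to be followed.

Let us now turn to the slow-roll dynamics. In the Einstein frame,
with metric $Fg_{\mu\nu}$, the field-space metric and the potential
are \cite{DeFelice}
\begin{equation}
\frac32(d\ln F)^2+\frac{d\varphi^2}{F},\qquad
W=\frac{V+(RF-f)/2}{F^2},
\end{equation}
so that $\partial W/\partial\ln F=2(G-V)/F^2$. In terms of the
Einstein frame $e$-foldings number $N_E$, the slow-roll equations
are the gradient flow of $\ln W$. We introduce the time
$d\tau=dN_E/(FW)$, which equals $dt/3H$ at leading order, and we
denote derivatives along a solution by a subscript. The equations
become
\begin{equation}\label{flow}
\varphi_\tau=-V',\qquad F_\tau=\frac43(V-G),\qquad
\frac{dN_E}{d\tau}=\frac R4+\frac34\frac{F_\tau}{F}.
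\end{equation}
In this time the scalar evolves independently of the scalaron, which
is the property that makes the problem tractable. The scalaron
relaxes towards the curve $G=V$, which we call the valley, at the
rate
\begin{equation}\label{mass}
m_s^2=\frac43\frac{dG}{dF}=\frac{R\,[1+q(F-1)]}{3(n-1)(F-1)}
\;\geq\;\frac{4G}{3(F-1)} .
\end{equation}
Here $m_s$ is the scalaron mass, and the inequality follows from
$4G=R[1+q(F-1)/n]$.

We assume that $V(0)=0$, that $V'>0$ for $\varphi>0$, and that
$\int_0^\varphi(V/V')d\varphi$ is finite. If the scalar reaches the
origin in a finite time, we set $V=0$ afterwards. The last term in
Eq.~(\ref{flow}) is of relative order $\dot F/HF$. At leading order
the remaining number of $e$-foldings is therefore
\begin{equation}\label{Ndef}
N(F,\varphi)=\frac14\int_\tau^\infty R\,d\tau'
\;\leq\;\int_\tau^\infty G\,d\tau'
=\frac34(F-1)+\int_0^\varphi\frac{V}{V'}\,d\varphi ,
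\end{equation}
with equality for $n=2$. The inequality shows that the part of the
integral after $F$ and $\varphi$ have fallen to order unity is
itself of order unity. Defining
\begin{equation}
P=\frac{\partial N}{\partial F},\qquad A=FP,\qquad
w=V'\frac{\partial N}{\partial\varphi},\qquad
c=-\frac{F_\tau}{F}=\frac{4(G-V)}{3F},
\end{equation}
the relation $N_\tau=-R/4$ reads
\begin{equation}\label{identity}
w+cA=\frac R4 .
\end{equation}
Applying $\partial_F$ and $V'\partial_\varphi$ to this identity
gives
\begin{equation}\label{adjoint}
P_\tau=m_s^2(P-P_0),\qquad w_\tau=\frac43PV_\tau,\qquad
P_0=\frac{3}{4[1+q(F-1)]}.
\end{equation}
A displacement of $F$ decays as $\exp(-\int m_s^2d\tau)$, so varying
Eq.~(\ref{Ndef}) gives $P$ directly. Since $w\to0$ at late times by
Eq.~(\ref{identity}), we find
\begin{equation}\label{quadratures}
P=\int_\tau^\infty m_s^2P_0\,
\exp\left(-\int_\tau^{\tau'}m_s^2\,d\tau''\right)d\tau',\qquad
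w=\frac43\int_\tau^\infty P\,|V_\tau|\,d\tau' .
\end{equation}
Equation (\ref{mass}) implies $m_s^2\geq-F_\tau/(F-1)$, and $F\to1$,
so $\int^\infty m_s^2d\tau$ diverges. Thus $P$ is a weighted average
of the future values of $P_0$.

For the perturbations we use the standard $\delta N$ result
\cite{Starobinsky1985,SS}. At leading order
$\mathcal{P}_\zeta=(H_E/2\pi)^2|\nabla N|^2$ and
$\mathcal{P}_T=8(H_E/2\pi)^2$, where $H_E^2=W/3$, the norm is that
of the field-space metric, and everything is evaluated at horizon
crossing. As usual, we assume that no further curvature perturbation
is generated after inflation. Then
\begin{equation}\label{rY}
r=\frac{12}{Y},\qquad Y=A^2+Z,\qquad Z=\frac{3Fw^2}{2V'^2},
\end{equation}
\begin{equation}\label{nsY}
n_s=1+n_T-\frac{d\ln Y}{dN},\qquad
n_T=-\frac{16}{R^2}\left(\frac32c^2+\frac{V'^2}{F}\right),
\end{equation}
where $n_T$ is the tensor index. These expressions include the
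conversion of isocurvature into curvature perturbations during
inflation.

The relaxation rate of the scalaron per $e$-folding is
$4m_s^2/R=4[q+1/(F-1)]/[3(n-1)]$. When this is large compared with
the slow-roll parameters, the solution follows the valley. Then
$w\simeq R/4$, $Y\simeq Z$, and
\begin{equation}\label{valley}
G=V,\qquad r=\frac{128\,V'^2}{FR^2},\qquad
n_s=1-\frac r8+\frac{d\ln r}{dN}.
\end{equation}
This is the correct single-field limit, and for $R^n$ dominance
$G=V$ is the Friedmann equation of Ref.~\cite{Oikonomou}. Any later
scalaron stage, whether slowly rolling or not, then only adds a
constant to $N$. The amplitude $H_E/2\pi$ does not apply to a
scalaron with $m_s\gtrsim H$. In that case, however,
$A\simeq FP_0=\frac34(1+R/3m_s^2)$ is of order unity, so $A^2$ is a
fraction $\mathcal{O}(r)$ of $Y$ and Eq.~(\ref{rY}) remains valid at
leading order.

Let us proceed to the opposite regime, in which both $q$ and $1/F$
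are as small as the slow-roll parameters. We define
\begin{equation}
R_c=(q\lambda)^{-\frac{1}{n-1}},\qquad M^2=\frac{qR_c}{6},\qquad
x=\frac{R}{R_c},\qquad v=\frac{4V}{R_c},\qquad\theta=M^2\tau .
\end{equation}
For $q\to0$, $M$ is the mass of the $R^2$ model,
$M^2=1/(6\lambda)$. Since $F=1+nx^{n-1}/q$, Eqs.~(\ref{flow}) and
(\ref{Ndef}) become
\begin{equation}\label{scaled}
\frac{n(n-1)}{2}\,x^{-q}x_\theta=v-x-x^{2-q},\qquad
N=\frac{3}{2q}\int_\theta^\infty x\,d\theta' .
\end{equation}
We take $q\ll1$ at fixed $x$ and $v$. This keeps all orders in $qN$
and neglects relative corrections of order $q(1+|\ln x|)$. Then
$F=2x/q$, and we obtain a Riccati equation, which the substitution
$x=\psi_\theta/\psi$ makes linear,
\begin{equation}\label{riccati}
x_\theta=v-x-x^2,\qquad \psi_{\theta\theta}+\psi_\theta=v\psi .
\end{equation}
Let $B$ be the solution of the adjoint equation
$B_{\theta\theta}-B_\theta=vB$ that tends to unity at late times. It
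is obtained by iterating
\[
B(\theta)=1+\int_\theta^\infty
\left(1-e^{\theta-\theta'}\right)v(\theta')B(\theta')\,d\theta',
\]
which converges to a positive function because $\int^\infty v\,d\theta$
is finite. The function $B$ depends only on $\varphi$, and it obeys
\begin{equation}\label{linear}
V'(V'B')'+M^2V'B'=\frac23\,qM^2VB,\qquad B(0)=1 .
\end{equation}

Now put $y=-B_\theta/B=V'B'/(M^2B)$ and $S=1+x+y$. We have
$y_\theta=y+y^2-v$. Adding the Riccati equation cancels the
potential and gives $S_\theta=(y-x)S$, so that $(BS)_\theta=-xBS$.
Since $BS\to1$ at late times, the integral in Eq.~(\ref{scaled})
equals $\ln(BS)$. Therefore, for every initial condition,
\begin{equation}\label{Nclosed}
N(F,\varphi)=\frac{3}{2q}\ln\left[\left(1+\frac{qF}{2}\right)
B(\varphi)+\frac{V'(\varphi)B'(\varphi)}{M^2}\right].
\end{equation}
Differentiation gives $A=3x/(2qS)$ and $w=3M^2(v+xy)/(2qS)$. Using
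also $V'^2=3M^4|v_\theta|/(2q)$ in Eqs.~(\ref{rY}) and (\ref{nsY}),
we arrive at
\begin{equation}\label{Q}
r=\frac{16q^2}{3Q},\qquad
Q=\frac{x^2+2x(v+xy)^2/|v_\theta|}{(1+x+y)^2},
\end{equation}
\begin{equation}\label{observables}
n_s=1+n_T+\frac{2q}{3x}\frac{Q_\theta}{Q},\qquad
n_T=-\frac{2q^2}{3}\left(\frac{x_\theta^2}{x^4}
+\frac{|v_\theta|}{2x^3}\right).
\end{equation}
The derivatives $x_\theta$ and $y_\theta$ are polynomials in $x$,
$y$ and $v$, so the observables are algebraic once
Eq.~(\ref{linear}) has been solved.

As a check, let $q\to0$ at fixed $F$ and $\varphi$. Equation
(\ref{linear}) gives $(B+V'B'/M^2)'=2qV/(3V')+\mathcal{O}(q^2)$, and
Eq.~(\ref{Nclosed}) reduces to the right-hand side of
Eq.~(\ref{Ndef}) with $F\gg1$. Note also that in the variables
$(x,\theta)$ neither $qN$ nor the field-space metric
$\frac32(d\ln x)^2+3|v_\theta|d\theta^2/(4x)$ depends on $q$. The
local non-Gaussianity
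$f_{NL}=\frac56N^{,I}N^{,J}\nabla_I\nabla_JN/|\nabla N|^4$ is
therefore $\mathcal{O}(q)$ at fixed $(x,\theta)$.

\section{Power-Law Potentials in $R^n$ Gravity}

In this section we apply the formalism to
\begin{equation}
V(\varphi)=V_0\varphi^\mu,\qquad 0<\mu<4 .
\end{equation}
We call a solution tracking if it starts on the valley at some
earlier time, or if it is a limit of such solutions.

Let us start with the single-field limit, with $R^n$ dominant. Then
$R=(4V/q\lambda)^{1/n}$ and $FR=4nV/q$. The number of $e$-foldings
until the scalar reaches the origin is
$N_1=\int_0^\varphi R\,d\varphi/(4V')$, and Eq.~(\ref{valley}) gives
\begin{equation}\label{heavy}
r=\frac{8\mu q}{[2n-(n-1)\mu]N_1},\qquad
n_s=1-\frac{1}{N_1}-\frac r8,\qquad \epsilon_1=\frac{r}{16q}.
\end{equation}
In general $N_1$ is smaller than the number of $e$-foldings to the
end of inflation.

Consider the example of Ref.~\cite{Oikonomou}, with $n=1.81$,
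$\mu=0.26$, $\lambda=10^9$ and $V_0=0.5$, for which $n_s=0.962$ and
$r=0.0053$ were reported. Here
$R\simeq3.9\times10^{-5}\varphi^{0.144}$ and
$N_1\simeq4.0\times10^{-5}\varphi^{1.884}$. At $N_1=60$,
Eq.~(\ref{heavy}) gives instead $n_s=0.983$ and $r=0.0019$. These
modes, however, are not the observed ones. At $N_1=5$ we have
$F\simeq10^6$ and $\epsilon_1\simeq0.008$, well below
$\bar\epsilon\simeq0.09$. Since $F_1=1.94$, Eq.~(\ref{duration})
shows that at least $79$ further $e$-foldings follow. The observed
modes therefore cross the horizon after the slow roll of the scalar
is over. Once the energy of the scalar has redshifted, the solution
is the vacuum power law \cite{DeFelice,Motohashi}, with
\begin{equation}\label{vacuumr}
r=\frac{16q^2}{3(n-1)^2},
\end{equation}
which is $0.29$ in this example. This parameter choice is thus not
viable, and we look for viable ones closer to $n=2$.

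Let us therefore solve the two-field problem, using the variable
$z=\int_\theta^\infty\sqrt v\,d\theta'$, for which
$\partial_\theta=-\sqrt v\,\partial_z$. For $V=m^2\varphi^2/2$ we
have
\begin{equation}
\nu\equiv\frac{M^2}{2m^2},\qquad v\propto e^{-\theta/\nu},\qquad
z=2\nu\sqrt v=\sqrt{\frac{2q\nu}{3}}\;\varphi .
\end{equation}
The equations for $B$ and $\psi$ become
$B_{zz}+(1+2\nu)B_z/z=B$ and $\psi_{zz}+(1-2\nu)\psi_z/z=\psi$. In
terms of modified Bessel functions of $z$,
\begin{equation}\label{bessel}
B=\Gamma(1+\nu)\left(\frac2z\right)^{\nu}I_\nu,\qquad
\psi\propto z^\nu\,(K_\nu+CI_\nu).
\end{equation}
Together with Eqs.~(\ref{Nclosed})--(\ref{observables}), this solves
the model for all masses and initial conditions. A solution that
starts on the valley at $z_i\gg1$ has $C=\mathcal{O}(e^{-2z_i})$, so
the attractor is $C=0$. On it $x=\sqrt v\,K_{\nu-1}/K_\nu$ and
$y=\sqrt v\,I_{\nu+1}/I_\nu$. The identities
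$K_{\nu+1}=K_{\nu-1}+2\nu K_\nu/z$ and
$I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=1/z$ give $S=1/(2\nu I_\nu K_\nu)$,
and hence
\begin{equation}\label{quadratic}
e^{-2qN/3}=\frac{2}{\Gamma(\nu)}\left(\frac z2\right)^{\nu}K_\nu,
\qquad
Q=z^2I_\nu^2K_{\nu-1}^2+z^3\,\frac{K_{\nu-1}}{K_\nu}
\left(I_\nu K_\nu+I_{\nu+1}K_{\nu-1}\right)^2 .
\end{equation}

The other exponents can be treated in the same way if $R^n$ is still
dominant when the scalar becomes negligible, that is, if $v\gg1$ at
$z\sim1$. The terms $\psi_\theta$ and $B_\theta$ in the linear
equations, and the unity in $S$, can then be dropped. With
$\sigma=(\mu-2)/(4-\mu)$ we have $\sqrt v\propto z^{2\sigma+1}$, and
both functions obey $u_{zz}+(2\sigma+1)u_z/z=u$. Thus
$B\propto z^{-\sigma}I_\sigma$, and $\psi\propto z^{-\sigma}K_\sigma$
on the attractor. It follows that
$x=\sqrt v\,K_{\sigma+1}/K_\sigma$,
$y=\sqrt v\,I_{\sigma+1}/I_\sigma$, and
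\begin{equation}\label{monomial}
Q=z^2I_\sigma^2K_{\sigma+1}^2+\frac{4-\mu}{\mu}\,z^3\,
\frac{K_{\sigma+1}}{K_\sigma}
\left(I_\sigma K_\sigma+I_{\sigma+1}K_{\sigma+1}\right)^2 .
\end{equation}
For $z\gg1$ we have $z\simeq2qN_1/3$ and $Q\simeq(4-\mu)z/\mu$,
while $Q\to1$ for $z\to0$. At leading order in $q$ these limits are
Eqs.~(\ref{heavy}) and (\ref{vacuumr}), so Eq.~(\ref{monomial})
describes the whole transition between the two stages.

The quadratic model is elementary for $m=M$, that is $\nu=1/2$. Then
$B=\sinh z/z$ and $e^{2qN/3}=\cosh z+x\sinh z/z$. The attractor is
$x=z=2qN/3$, and on it
\begin{equation}\label{equal}
Q=s^2+\frac{(z-s)^2}{z},\quad s=\frac{1-e^{-2z}}{2},\qquad
r=\frac{12}{N^2}\frac{z^2}{Q},\qquad
n_s=1-\frac1N\frac{zQ_z}{Q}-\frac{3(1+z)}{2N^2}.
\end{equation}
For $z\to0$ these are the predictions of the $R^2$ model. For
$z\gg1$ they become $r=8q/N$ and $n_s=1-(1+q)/N$, which is
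Eq.~(\ref{heavy}) with $\mu=2$ and with no expansion in $q$. This is
why we keep the last term, $n_T$, although it is subleading at fixed
$z$. Some values are listed in Table~\ref{table}.

\begin{table}[h]
\begin{tabular}{ccc|ccc|ccc}
\hline\hline
 & & & \multicolumn{3}{c|}{$N=50$} & \multicolumn{3}{c}{$N=60$}\\
$z$ & $z^2/Q$ & $zQ_z/Q$ & $n$ & $n_s$ & $r$ & $n$ & $n_s$ & $r$\\
\hline
0 & 1     & 2     & 2    & 0.959 & 0.005 & 2     & 0.966 & 0.003\\
1 & 1.964 & 1.525 & 1.97 & 0.968 & 0.009 & 1.975 & 0.974 & 0.007\\
2 & 2.899 & 1.348 & 1.94 & 0.971 & 0.014 & 1.95  & 0.976 & 0.010\\
4 & 4.830 & 1.188 & 1.88 & 0.973 & 0.023 & 1.90  & 0.978 & 0.016\\
\hline\hline
\end{tabular}
\caption{Values of the expressions (\ref{equal}) for
$V=m^2\varphi^2/2$ with $m=M$.}\label{table}
\end{table}

The current constraints, at $68\%$ confidence for $n_s$ and $95\%$
for $r$, are \cite{Balkenhol}
\begin{equation}\label{data}
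n_s=0.9682\pm0.0032,\ \ r<0.034\ \ \text{(CMB)},\qquad
n_s=0.9728\pm0.0029,\ \ r<0.035\ \ \text{(CMB+DESI)}.
\end{equation}
For $N=50$ the entries with $1.88\leq n\leq1.97$ satisfy the tensor
limit and lie within $2\sigma$ of both values of $n_s$. The entry
$n=1.94$ lies within $1\sigma$ of both. Since $H_E^2\simeq M^2/4$,
the amplitude $\mathcal{P}_\zeta=2.1\times10^{-9}$ fixes
$M^2=2\pi^2r\mathcal{P}_\zeta$, which gives
$M\simeq2.4\times10^{-5}$ for this entry. The $N$ of
Eq.~(\ref{Ndef}) exceeds the Einstein frame number by about
$\frac34\ln F\simeq3$. This indicates the size of the neglected
orders, roughly $0.002$ in $n_s$ and $10\%$ in $r$.

Let us now show that $r$ cannot be made arbitrarily small. We return
to Eqs.~(\ref{flow})--(\ref{nsY}), with any $1<n\leq2$, $\lambda$
and $V_0$, and we assume neither small $q$ nor $R^n$ dominance.
Consider a tracking solution with $\mu\leq2$. The rate
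\begin{equation}
k=-\frac{V_\tau}{V}=\frac{V'^2}{V}=\mu^2V_0\varphi^{\mu-2}
\end{equation}
is then non-decreasing in time. From
$(G-V)_\tau=-m_s^2(G-V)+V'^2$ we have $G\geq V$, so $c\geq0$ and
$P_0$ is non-decreasing. Since $P$ is an average of the future
values of $P_0$, Eqs.~(\ref{adjoint}) and (\ref{quadratures}) give
\begin{equation}\label{basic}
P_0\leq P\leq\frac34,\qquad P_\tau\geq0,\qquad
\frac43PV\leq w\leq V .
\end{equation}

We also need a better upper bound on $w$. Define
\begin{equation}
h=\frac{n\,(q\lambda R^n-4V)}{3(n-1)(F-1)},\qquad
E=\frac43\,nPV-w .
\end{equation}
We claim that $h\leq k$. Indeed $h<0$ on the valley, and $h\leq0$
always if $q=0$. For $q>0$ we can write
\[
h=\frac{qR}{3(n-1)}\left(1-\frac{4V}{q\lambda R^n}\right),
\]
and Eq.~(\ref{flow}) gives $-nR_\tau/R\geq h$. Whenever $h>k$, the
ratio $V/R^n$ therefore increases while $R$ decreases, so $h$
decreases. As $k$ does not decrease, $h$ can never exceed it.

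Next, we write the first of Eqs.~(\ref{adjoint}) as
$(n-1)(F-1)P_\tau=P(R+nq\lambda R^n)/3-R/4$ and eliminate the last
term with Eq.~(\ref{identity}). This gives
\begin{equation}
E_\tau=\frac43V\bigl[nP_\tau-(n-1)kP\bigr]
=\frac43V\left[(n-1)(h-k)P+\frac{nE}{(n-1)(F-1)}\right].
\end{equation}
If $E$ were negative at some time, it would be non-increasing
thereafter, whereas $E\to0$ at late times. Hence $w\leq\frac43nPV$.
Combining this with Eqs.~(\ref{basic}) and (\ref{rY}), we have
\begin{equation}\label{Zbounds}
\frac{2Aw}{k}\leq Z\leq\frac{2nAw}{k}.
\end{equation}

Now let $D=N+\frac34-A$, which vanishes at late times. By
Eq.~(\ref{identity}), $-D_\tau=w+FP_\tau\geq w$. Also
$(w/V)_\tau=k(w-\frac43PV)/V\geq0$. Therefore
\begin{equation}
D\geq\frac wV\int_\tau^\infty V\,d\tau'
=\frac wV\,\frac{\varphi^2}{2\mu}=\frac{\mu w}{2k},
\end{equation}
and so $Y\leq A^2+(4n/\mu)A(N+\frac34-A)$. Maximizing this concave
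quadratic over $A$, and then using $n\leq2$, we obtain
\begin{equation}\label{boundmu}
r\;\geq\;\frac{3\mu(4n-\mu)}{n^2\,(N+\frac34)^2}
\;\geq\;\frac{3\mu(8-\mu)}{4\,(N+\frac34)^2},\qquad 0<\mu\leq2 .
\end{equation}

For the quadratic potential the constant can be made optimal. In
this case $k=2V''=2m^2$, and we first note that $c\leq k$. Indeed
$c=0$ on the valley, and whenever $c\geq k$, Eq.~(\ref{mass}) gives
\begin{equation}
c_\tau=c^2-m_s^2c+\frac{4kV}{3F}
\leq c\left(\frac{4G}{3F}-m_s^2\right)\leq0 .
\end{equation}
Put $Z_0=2Aw/k$ and $L=R/4=w+cA$. Differentiating Eq.~(\ref{rY})
with the help of Eq.~(\ref{adjoint}), and using $P_\tau\geq0$,
$c\leq k$ and $Z\geq Z_0$, we find
\begin{equation}
-\frac12Y_\tau=cA^2-AFP_\tau+2Aw-\frac12(k-c)Z
\;\leq\;AL+\frac12cZ_0 .
\end{equation}
Since $c^2Z_0/4\leq cAw\leq Lw$, the right-hand side satisfies
\begin{equation}
\left(AL+\frac12cZ_0\right)^2
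=A^2L^2+Z_0\left(cAL+\frac14c^2Z_0\right)
\leq L^2(A^2+Z_0)\leq L^2Y .
\end{equation}
As $N_\tau=-L$, this means that $d\sqrt Y/dN\leq1$. At late times
$A\to3/4$ and $Z\leq3FV/(2k)\to0$, so $\sqrt Y\leq N+\frac34$.
Equations (\ref{rY}) and (\ref{nsY}) then give
\begin{equation}\label{boundtwo}
r\;\geq\;\frac{12}{(N+\frac34)^2},\qquad
1-n_s+n_T\;\leq\;\sqrt{\frac r3},\qquad \mu=2 .
\end{equation}
Both inequalities are sharp. For $n=2$ and $2m^2>M^2$, the potential
decays faster than $F-1$. Tracking solutions that start early enough
then have $Z\to0$ and $A\to N+\frac34$ at any fixed $N$.

The shift by $3/4$ is beyond the accuracy of the slow-roll
approximation. The content of Eq.~(\ref{boundtwo}) is thus that no
$R^n$ term with $1<n\leq2$ brings quadratic inflation below the
Starobinsky value of $r$. For $N\leq60$ this means
$r\gtrsim3\times10^{-3}$, and Eq.~(\ref{boundmu}) gives
$r\gtrsim10^{-3}$ for $2/3\leq\mu\leq2$. Some condition on the
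initial state is necessary. If the scalaron starts far above the
valley, $Q$ in Eq.~(\ref{Q}) grows linearly with $x$ at fixed
$\varphi$, while $N$ grows only logarithmically.

At this point we compare our results with the closest earlier work.
\begin{itemize}

\item The model, and the idea that $R^n$ can rescue an excluded
potential, are due to Ref.~\cite{Oikonomou}. Our results support the
idea, but with different observables and in a different region of
parameter space. In the single-field limit the mechanism is an
instance of the flattening of a potential by a heavy field
\cite{Dong}.

\item Equation (\ref{valley}) is not new. It coincides with the
slow-roll result of Palatini $f(R)$ gravity \cite{DRT}, where $G=V$
is a constraint, and that work also contains Eq.~(\ref{heavy}) for
$\mu=2$. The Palatini theory has no scalaron, and its $r$ can be
made arbitrarily small at or near $n=2$ \cite{Enckell,DRT}. The
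bounds above therefore distinguish the two formulations. The
difference matters in the viable region: for $n=1.94$ and $N_1=50$,
Eq.~(\ref{heavy}) would give $n_s=0.979$ and $r=0.010$, compared
with $0.971$ and $0.014$ in Table~\ref{table}.

\item For $n=2$ with a massive scalar, the two stages of inflation,
the slow-roll background and the perturbations were studied
analytically in Refs.~\cite{KLS,GMS}, and numerically in
Refs.~\cite{vdB,Mori}. Reference \cite{Mori} found predictions
ranging between those of $R^2$ and quadratic inflation, in accordance
with Eq.~(\ref{boundtwo}). Expressing two-field perturbations as
integrals over a given background is also known \cite{MS,STY}, as is
the backward evolution of $\nabla N$ \cite{YST}, and
Eqs.~(\ref{adjoint}) and (\ref{quadratures}) are instances of those
methods. To our knowledge, the bound (\ref{duration}), the closed
form (\ref{Nclosed}) with the spectra derived from it, and the
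bounds (\ref{boundmu}) and (\ref{boundtwo}) are new.

\end{itemize}

Finally, let us see what the scalar field adds to the vacuum model,
which is known to raise $n_s$ for $n$ slightly below $2$
\cite{Motohashi,OO}. Without the scalar we have $B=1$ and
$Q=(1-e^{-2qN/3})^2$. For $N=50$ this gives $n_s=0.975$ at $n=1.97$,
but already $n_s=0.984$ at $n=1.94$. At $n=1.88$,
Eq.~(\ref{vacuumr}) gives $r\simeq0.1$. The last two exponents are
excluded by Eq.~(\ref{data}) in vacuum, and the quadratic potential
is excluded in Einstein gravity. Table~\ref{table} shows that their
combination is allowed.

\section{Conclusions}

In this work we studied a canonical scalar field in $R+\lambda R^n$
gravity as a two-field system. The exact field equations show that,
for $n>(1+\sqrt3)/2$, a scalar which leaves slow roll while $R^n$
dominates does not end inflation. In the example previously proposed
for this model, the remaining stage contains the whole observable
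window. In the regime where the scalaron is light, we reduced the
slow-roll problem for an arbitrary potential to one linear equation,
and we solved it for the quadratic potential with any mass and for
all monomials with $\mu<4$ under $R^n$ dominance. The quadratic
potential with $m=M$ agrees with the data, with or without DESI, for
$n$ between about $1.88$ and $1.97$ at $N=50$.

For tracking solutions we also proved lower bounds on $r$ that do
not depend on the couplings. The sharp bound for the quadratic
potential, $r\gtrsim3\times10^{-3}$, is within reach of experiments
aiming at $\sigma(r)\simeq10^{-3}$ \cite{Balkenhol}, which can
therefore test this model for all $1<n\leq2$ at once.

Our spectra are of leading order in slow roll, and we compared them
with marginalized intervals rather than with a full likelihood. We
also treated $N$ as a free parameter. Fixing it requires a model of
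reheating, and hence a definition of $R^n$ at $R\leq0$, which the
action (\ref{action}) does not supply for non-integer $n$.

\end{document}
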